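\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\hV}{\widehat V}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Thermodynamical Formalism for Typical Unimodal Maps]
{A Sharp Thermodynamical Formalism For Typical Unimodal Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a transverse family of unimodal maps of critical order $\ell>1$ we study the potentials $\psi-t\log|Df|$, where $\psi$ is H\"older continuous with exponent $\alpha$ and $t$ is real. For almost every mixing Collet--Eckmann parameter, all the potentials with given $\alpha$ and $t$ admit an equilibrium measure if and only if $\alpha>1/2$ or $t\le\ell/(\ell-1)$. In this range the measure is unique among all invariant measures on the core, it is exponentially mixing, and the pressure is real analytic.
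\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the thermodynamics of a typical chaotic unimodal map $f$. Let $\ell>1$ be the order of its critical point, $I$ its core interval and $\cM$ the set of all invariant Borel probability measures on $I$. By a \emph{potential} we mean a function
\begin{equation}\label{pot}
\varphi=\psi-t\log|Df|,\qquad \psi\text{ H\"older continuous on }I,\quad t\in\mathbb R .
\end{equation}
Its \emph{pressure} is
$$
P(\varphi):=\sup_{\nu\in\cM}\cE_\varphi(\nu),\qquad
\cE_\varphi(\nu):=h_\nu(f)+\int\varphi\,d\nu,
$$
and a measure realizing the supremum is an \emph{equilibrium measure}.

Pesin and Senti \cite{PS1,PS2} used inducing schemes to obtain a unique equilibrium measure within the class of liftable measures, under four hypotheses on the induced potential. They verified these hypotheses for a positive measure set of parameters in a transverse family, for $\psi=0$ and for $t$ in some neighborhood of $[0,1]$ (see also Bruin and Keller \cite{BK}). Following Bruin and Todd \cite{BT} and Iommi and Todd \cite{IT}, Przytycki and Rivera-Letelier \cite{PR} settled the case $\psi=0$ for $t$ between the condensation point $t_-$ and the freezing point $t_+$. Coronel and Rivera-Letelier \cite{CR1,CR2} showed that $t_+$ can be finite for a Collet--Eckmann quadratic map. Li and Rivera-Letelier \cite{LR} treated $t=0$ and all $\psi$. For potentials with both terms, Zhang \cite{Zh} studied the upper semi-continuous case $t<0$, and Dobbs \cite{D2} described the equilibrium measures when a conformal measure is given.

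We determine the exact range in which the formalism holds for a typical map. Our main result, Theorem~\ref{main}, says that for Lebesgue almost every mixing Collet--Eckmann parameter of a transverse family, and for all $0<\alpha\le1$ and $t\in\mathbb R$,
\begin{quote}
\emph{every potential $\psi-t\log|Df|$ with $\psi\in C^\alpha(I)$ has an equilibrium measure if and only if $\alpha>1/2$ or $t\le\ell/(\ell-1)$.}
\end{quote}
The exceptional set of parameters does not depend on the potential. In the stated range the measure is unique in all of $\cM$, it is exponentially mixing, and the pressure is analytic. Thus the theorem of Pesin and Senti extends to all real $t$ and, simultaneously, to all $\psi$ of exponent above $1/2$, with no smallness or liftability condition. The natural guess that it extends to all H\"older $\psi$ is false for almost every parameter.

The proof has a deterministic and a probabilistic part. In Sections 2--4 we show that one inducing scheme serves all potentials, and that an equilibrium measure exists once the pressure exceeds a number computed along the critical orbit. The role of the critical orbit in phase transitions was discovered by Makarov and Smirnov \cite{MS} and in \cite{CR1}. The scheme comes from a nice couple as in \cite{PR}, we lift measures through the natural extension as in \cite{D2}, and we use the bound periods of Benedicks and Carleson \cite{BC} and Tsujii \cite{T1}. The idea of deducing exponential tails from continuity of the Lyapunov exponent is due to Buzzi, Crovisier and Sarig \cite{BCS}.

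In Sections 5 and 6 we study Birkhoff sums along the critical orbit. For analytic families its typical equidistribution was proved by Avila and Moreira \cite{AM2}. Martingale approximations in the parameter were used by Schnellmann \cite{Sc} and by Aspenberg, Baladi and Persson \cite{ABP}; the latter paper also reports a law of the iterated logarithm for the quadratic family due to Gao and Shen. We need such a law for all observables at once. It holds when $\alpha>1/2$, whereas some $1/2$-H\"older function of zero mean has Birkhoff sums tending to infinity. The exponent $1/2$ is also the threshold in the central limit theorem for empirical processes indexed by H\"older functions, see \cite{GZ}.

\section{Unimodal Maps and Inducing Schemes}

The letter $C$ denotes large constants that may change from line to line, and $S_ng:=\sum_{k<n}g\circ f^k$. A \emph{unimodal map of order} $\ell>1$ is a map $f:[-1,1]\to[-1,1]$ with $f(\pm1)=-1$ of the form $f(x)=\Theta(|\theta(x)|^\ell)$. Here $\theta$ and $\Theta$ are $C^3$ diffeomorphisms between compact intervals, $\theta(0)=0$ and $\Theta$ is decreasing. Then
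\begin{equation}\label{zeta}
\log|Df(x)|=(\ell-1)\log|x|+\zeta(x)\quad\text{with $\zeta$ Lipschitz.}
\end{equation}
Put $c_n:=f^n(0)$, $D_n:=|Df^n(c_1)|$ and $\chi(\nu):=\int\log|Df|\,d\nu$. In Sections 2--5 we assume:
\begin{enumerate}
\item[(U1)] (\emph{mixing}): all periodic points are hyperbolic repelling, $c_2<0<c_1$, the core $I:=[c_2,c_1]$ is invariant, and $f|I$ is topologically exact;
\item[(U2)] (\emph{Collet--Eckmann}): $\liminf_n\frac1n\log D_n>0$;
\item[(U3)] (\emph{slow recurrence}): $0$ is not preperiodic and $|c_n|\ge C^{-1}n^{-2}$.
\end{enumerate}
The \emph{itinerary} of $x$ is the sequence of signs of $f^n(x)$. Itineraries exhibit $f|I$ as a factor of a subshift, one-to-one off a countable set that carries no invariant measure. In particular, entropy is upper semi-continuous on $\cM$.

A \emph{pullback of order} $n$ of an open interval $B$ is a component of $f^{-n}(B)$ that meets $I$. If $f^n$ maps it diffeomorphically onto $B$, the inverse map is an \emph{inverse branch of order} $n$ on $B$.

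\begin{proposition}\label{basic}
There are $\rho_0>0$ and $\lambda>1$ such that for $|B|\le\rho_0$:
\begin{enumerate}
\item every pullback of $B$ of order $n$ has length at most $C|B|^{1/C}\lambda^{-n}$;
\item every inverse branch $\gamma$ on $B$ satisfies $\bigl|D\log|D\gamma|\bigr|\le C/|B|$ on the middle half of $B$.
\end{enumerate}
Moreover, $h_\nu(f)\le\chi(\nu)$ for all $\nu\in\cM$, and there is an absolutely continuous $\mu\in\cM$ with $h_\mu(f)=\chi(\mu)>0$.
\end{proposition}

\begin{proof}
Under (U1) and (U2), pullbacks of small intervals by $f|I$ shrink exponentially, $\inf_\cM\chi>0$, and $\mu$ exists; see Corollary A of \cite{R} and its $C^3$ version there, and also \cite{NS}. The entropy statements are Ruelle's inequality and the entropy formula \cite{Le}. Exponential shrinking extends to pullbacks that leave $I$, because $f^2$ maps a neighborhood of $I$ into $I$ and is a local diffeomorphism at $\partial I$. To obtain (1), apply it to $f^k(B)$, where $k\approx C^{-1}\log(\rho_0/|B|)$.

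Let $\gamma$ have order $n$ and put $\gamma_i=f^{n-i}\circ\gamma$. By the Koebe principle \cite[Section 2]{R}, each $\gamma_i$ has bounded distortion on the middle three quarters of $B$, so $|D\gamma_i|\le C\lambda^{-i}/|B|$ there. The Schwarzian derivative $\mathcal Sf$ is bounded above, hence $\mathcal S\gamma=-\sum_{i=1}^n\mathcal Sf(\gamma_i)(D\gamma_i)^2\ge-C|B|^{-2}$. Thus $y=D\log|D\gamma|$ satisfies $y'\ge y^2/2-C|B|^{-2}$. Since $y$ does not blow up, (2) follows.
\end{proof}

We take $\rho_0$ so small that these pullbacks are shorter than $I$ and avoid $\pm1$. A chain of pullbacks along an orbit then defines an inverse branch unless one of them contains $0$. By (1) and exactness,
\begin{equation}\label{cover}
f^k(J)=I\quad\text{for every interval $J\subset I$ and }k\ge C\log(3/|J|).
\end{equation}
If $x\in I$ and $|f^i(x)|\ge\delta$ for $0\le i<n$, then the pullbacks of an interval of length $\delta^C/C$ centered at $f^n(x)$ avoid $0$, so $|Df^n(x)|\ge\delta^C/C$. With (U3) this gives
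\begin{equation}\label{Dj}
D_j\le Cn^CD_n\qquad(0\le j\le n).
\end{equation}

We now construct inducing schemes. Let $O\subset I$ be a periodic orbit and let $z\in\operatorname{int}I$ lie outside the dense set $\bigcup_kf^{-k}(O)$. The components of $I\setminus f^{-k}(O)$ containing $z$ shrink to $z$. They are \emph{nice}: the forward orbits of their endpoints never enter them. A \emph{couple} around $z$ is a pair $(V,\hV)$ of such open intervals with $\overline V\subset\hV$ and $|\hV|\le\rho_0$.

An inverse branch $\gamma$ on $\hV$ of positive order is \emph{good} if $\gamma(V)$ meets $V$. Niceness then gives $\gamma(V)\subset V$ and $\gamma(\hV)\subset\hV$, so good branches can be composed. A good branch is \emph{primitive} if it is not a composition of two good branches. If $\gamma,\gamma'$ are good of orders $n<n'$ and $\gamma(V)$ meets $\gamma'(V)$, then $\gamma''=f^n\circ\gamma'$ is good and $\gamma'=\gamma\circ\gamma''$. Hence
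$$
S:=\{\gamma(V):\gamma\text{ primitive}\}
$$
consists of disjoint intervals. On $\gamma(V)\in S$ let the \emph{inducing time} $\tau$ be the order of $\gamma$, and let $F:=f^\tau$ be the \emph{induced map}. Let $W$ be the set where all iterates of $F$ are defined. The endpoints of $V$ eventually fall into $O$, which misses $\overline V$. So by Proposition~\ref{basic} the map $F|W$ is conjugate to the full shift on $S^{\mathbb N}$. Its cylinders are the traces of the \emph{good intervals} $\gamma(V)$, $\gamma$ good. The same proposition gives, for every potential $\varphi$ and all good $\gamma$ of order $n$,
\begin{equation}\label{dist}
S_n\varphi\circ\gamma\text{ is uniformly H\"older on }V,\qquad |S_n\varphi\circ\gamma|\le Cn\text{ on }V.
\end{equation}

An ergodic $F$-invariant probability $m$ with $\int\tau\,dm<\infty$ has an ergodic \emph{lift} $\pi(m)\in\cM$, the normalization of $\sum_{k\ge0}f^k_*(m|\{\tau>k\})$. The formulas of Abramov and Kac \cite{Zw} give, for $Q\in\mathbb R$,
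\begin{equation}\label{abramov}
h_m(F)+\int(S_\tau\varphi-Q\tau)\,dm=\bigl(\cE_\varphi(\pi(m))-Q\bigr)\int\tau\,dm .
\end{equation}
Let $\hat f$ be the natural extension of $f|I$, acting on backward orbits $\hat x=(x_{-n})_{n\ge0}$, and let $\hat\nu$ be the extension of $\nu\in\cM$. Let $\Lambda_n$ be the open set of $\hat x$ such that $x_{-n}\in\gamma(V)$ for some inverse branch $\gamma$ of order $n$ on $\hV$. These sets decrease to $\Lambda:=\bigcap_{n\ge0}\Lambda_n$.

\begin{lemma}\label{lift}
Let $\nu\in\cM$ be ergodic.
\begin{enumerate}
\item If $\hat\nu(\Lambda)>0$, then the normalized projection $i(\nu)$ of $\hat\nu|\Lambda$ to $V$ is an ergodic $F$-invariant measure with integrable $\tau$, and $\pi(i(\nu))=\nu$.
\item There is a point $z$ off the critical orbit and there are arbitrarily small couples around $z$ for which $\hat\nu(\Lambda)>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
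(1) For $\hat x\in\Lambda$ we have $\hat f^n\hat x\in\Lambda$ if and only if $x_0$ lies in a good interval of order $n$. So the first return time to $\Lambda$ is $\tau(x_0)$, and Kac's theorem applies.

(2) Since $\log|x|\in L^1(\nu)$, almost every $\hat x$ satisfies $\inf_n\lambda^n|x_{-n}|>0$. By Proposition~\ref{basic}(1) there are $r>0$ and a set of positive measure on which all pullbacks of $(x_0-r,x_0+r)$ along $\hat x$ avoid $0$. Choose $O$ with $\nu(O)=0$. Choose $z$ in the support of the projection of $\hat\nu$ restricted to this set, off the critical orbit and off the preimages of $O$. This is possible because $\nu$ is either non-atomic or periodic, and $0$ is not preperiodic. Any couple around $z$ with $|\hV|<r$ will do.
\end{proof}

From now on $(V,\hV)$ is a couple around the fixed point $z_*\in(0,c_1)$, so small that the local inverse of $f$ at $z_*$ is a contraction of $\hV$. This inverse is a good branch, so $\tau$ takes the value $1$. The preimages of $z_*$ are dense and their orbits avoid $0$. Composing a local inverse branch with a high power of this contraction, we see that
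\begin{equation}\label{dense}
\text{every open interval in $I$ contains $\gamma(\hV)$ for some inverse branch $\gamma$.}
\end{equation}

\section{Equilibrium Measures and the Induced Map}

We use the following facts about a locally H\"older function $\Phi$ on a full shift with at most countably many symbols. Its \emph{Gurevich pressure} $P_G(\Phi)$ equals the supremum of $h_m+\int\Phi\,dm$ over ergodic measures $m$ that use finitely many symbols.

\begin{proposition}[{\cite[Chapter 2]{MU}, \cite{Sa}}]\label{gibbs}
If $P_G(\Phi)<\infty$, there is a unique invariant \emph{Gibbs measure} $m_\Phi$: the measure of each $n$-cylinder is uniformly comparable to $\exp(\sum_{k<n}\Phi\circ F^k-nP_G(\Phi))$ on that cylinder. Every invariant $m$ with $\Phi\in L^1(m)$ satisfies $h_m+\int\Phi\,dm\le P_G(\Phi)$, and equality implies $m=m_\Phi$.
\end{proposition}

For a potential $\varphi$ put $\Phi:=S_\tau\varphi-P(\varphi)\tau$. Uniqueness needs no hypothesis.

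\begin{theorem}\label{unique}
Every potential $\varphi$ has at most one equilibrium measure. If $\nu$ is one, then $\hat\nu(\Lambda)>0$, $P_G(\Phi)=0$ and $i(\nu)=m_\Phi$.
\end{theorem}

\begin{proof}
Almost all ergodic components of an equilibrium measure are equilibrium measures, so let $\nu$ be ergodic. For any couple, \eqref{abramov} gives $P_G(\Phi)\le0$. If $\hat\nu(\Lambda)>0$, then \eqref{abramov} and Proposition~\ref{gibbs} give $P_G(\Phi)=0$ and $i(\nu)=m_\Phi$, so that $\nu=\pi(m_\Phi)$. It remains to prove $\hat\nu(\Lambda)>0$ for our fixed couple.

The point $z$ of Lemma~\ref{lift} has a preimage in $V$ and is not postcritical. So there is a couple $(V',\hV')$ around $z$ with $\hat\nu(\Lambda')>0$ and with an inverse branch $\gamma_2:\hV'\to V$. By \eqref{dense} there is an inverse branch $\gamma_1:\hV\to V'$, of order $n$ say. Then $\gamma_1\circ\gamma_2$ is good for $(V',\hV')$. The measure induced by $\nu$ on $V'$ is Gibbs, so the set of $\hat x\in\Lambda'$ with $x_0\in\gamma_1\gamma_2(V')$ has positive measure. Its image under $\hat f^n$ lies in $\Lambda$.
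\end{proof}

Existence and ergodic properties follow from a single condition:
\begin{enumerate}
\item[(P)] (\emph{uniform integrability}): if $\nu_k\in\cM$ and $\cE_\varphi(\nu_k)\to P(\varphi)$, then
$$
\lim_{\delta\to0}\limsup_{k\to\infty}\int_{|x|<\delta}\bigl|\log|x|\bigr|\,d\nu_k=0 .
$$
\end{enumerate}

\begin{theorem}\label{spr}
A potential $\varphi$ satisfying \textup{(P)} has a unique equilibrium measure $\mu_\varphi$, and for some $\varepsilon>0$
\begin{equation}\label{tail}
\sum_{J\in S}\sup_J\exp(\Phi+\varepsilon\tau)<\infty .
\end{equation}
The measure $\mu_\varphi$ has exponential decay of correlations and satisfies the Central Limit Theorem for H\"older observables.
\end{theorem}

\begin{proof}
By (P) and upper semi-continuity of entropy, every weak limit of measures with $\cE_\varphi(\nu_k)\to P(\varphi)$ is an equilibrium measure. So $\mu_\varphi$ exists, and every such sequence converges to it.

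Put $Z_n:=\sum_{\tau(J)=n}\sup_Je^\Phi$. If \eqref{tail} fails, then $\log Z_n\ge-o(n)$ along a subsequence, to which we restrict. Let $m_n$ be the Bernoulli measure on the symbols with $\tau(J)=n$, with weights proportional to $\sup_Je^\Phi$, and let $\nu_n=\pi(m_n)$. By \eqref{dist} and \eqref{abramov},
$\cE_\varphi(\nu_n)\ge P(\varphi)+(\log Z_n-C)/n$. Hence $\nu_n\to\mu_\varphi$. If $\tau(x_0)=n$ and $0<j<n$, then $\hat f^j\hat x\notin\Lambda$. Therefore $\hat\nu_n(\Lambda)\le1/n$.

If $\hat x\in\Lambda_N\setminus\Lambda$, then a pullback of $\hV$ along $\hat x$ of some order $j>N$ contains $0$, so $|x_{-j}|\le C\lambda^{-j}$. Thus for large $N$
$$
\hat\nu_n(\Lambda_N)\le\frac1n+\sum_{j>N}\nu_n\{|x|\le C\lambda^{-j}\}
\le\frac1n+C\int_{|x|\le C\lambda^{-N}}\bigl|\log|x|\bigr|\,d\nu_n .
$$
As $\Lambda_N$ is open, $\hat\mu_\varphi(\Lambda)\le\liminf_n\hat\nu_n(\Lambda_N)$. Letting $N\to\infty$ and using (P), we get $\hat\mu_\varphi(\Lambda)=0$. This contradicts Theorem~\ref{unique} and proves \eqref{tail}.

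By \eqref{tail} and the Gibbs property, $m_\Phi\{\tau>n\}$ decays exponentially. The Jacobian of $m_\Phi$ has a locally H\"older logarithm, and $\tau$ takes the value $1$. Under these hypotheses Young's theorems \cite{Y} give the last assertion.
\end{proof}

Note that \eqref{tail} is the positive recurrence hypothesis (P4) of \cite{PS1}.

\section{Existence of Equilibrium Measures and the Critical Orbit}

For $\varphi$ as in \eqref{pot} put
$$
\varphi^c:=\psi-\frac t\ell\log|Df|,\qquad
P_c(\varphi):=\limsup_{p\to\infty}\frac1pS_p\varphi^c(c_1).
$$

\begin{theorem}\label{criterion}
Suppose that $t<0$, or that $t\ge0$ and $P(\varphi)>P_c(\varphi)$. Then $\varphi$ satisfies \textup{(P)}, and $s\mapsto P(\varphi+s\varphi')$ is real analytic near $0$ for every potential $\varphi'$.
\end{theorem}

We need four lemmas. For a small constant $\varepsilon_0>0$ and $p\ge2$ let
$$
r_p:=\varepsilon_0\Bigl(\sum_{j=0}^{p-1}\frac{D_j}{|c_{j+1}|}\Bigr)^{-1}.
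$$
By (U3) and \eqref{Dj} we have $p^{-C}\le r_{p+1}D_p\le r_pD_p\le C\varepsilon_0$.

\begin{lemma}\label{bind}
Let $r_{p+1}/2\le c_1-f(x)\le r_p$. Then $f^j(x)$ and $c_j$ have the same sign and $|f^j(x)-c_j|\le C\lambda^{j-p}$ for $1\le j\le p$. Moreover,
$$
\sum_{j=1}^p\bigl|\log|f^j(x)/c_j|\bigr|\le1,\qquad
\log|Df^{p+1}(x)|=\frac1\ell\log D_p+O(\log p).
$$
Consequently $S_{p+1}\varphi(x)=S_p\varphi^c(c_1)+O(\log p)$. Also $p\asymp\log(1/|x|)$ and $\sum_{j=0}^p\bigl|\log|f^j(x)|\bigr|\le Cp$.
\end{lemma}

\begin{proof}
Suppose $|Df^j|/D_j\in[\frac12,2]$ on $[c_1-r_p,c_1]$ for all $j<k$, where $k\le p$. For $y$ in this interval, $\sum_{j<k}|f^j(y)-c_{j+1}|/|c_{j+1}|\le2\varepsilon_0$. By \eqref{zeta} the supposition then holds for $j=k$, and so for all $j\le p$. The image of the interval under $f^p$ has length at most $2r_pD_p<\rho_0$, so Proposition~\ref{basic}(1) applies. Finally $|x|^\ell=p^{O(1)}D_p^{-1}$ and $|Df^{p+1}(x)|\asymp|x|^{\ell-1}D_p$. The remaining assertions follow, the last one by \eqref{zeta}.
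\end{proof}

\begin{lemma}\label{lower}
Let $t\ge0$. Then $P(\varphi)\ge P_c(\varphi)$. The inequality is strict if
$$
\limsup_{p\to\infty}\frac{S_p\varphi^c(c_1)-pP_c(\varphi)}{\log p}=+\infty .
$$
\end{lemma}

\begin{proof}
Let $J=\{x>0:r_p/2\le c_1-f(x)\le r_p\}$. Then $|f^{p+1}(J)|\ge p^{-C}$. By \eqref{cover} there is $x\in J$ with $f^n(x)=x$, where $p<n\le p+C\log p$. Since $\varphi$ is bounded below, $nP(\varphi)\ge S_n\varphi(x)\ge S_p\varphi^c(c_1)-C\log p$. Both claims follow.
\end{proof}

Let $\Delta=(-\delta,\delta)$ with $\delta$ small. For $x\in\Delta\setminus\{0\}$ define the \emph{bound period} $p=p(x)$ by $r_{p+1}<c_1-f(x)\le r_p$. For a word $w$ of length $n\ge0$ let $E_w$ be the set of $x\in I$ whose itinerary starts with $w$ and whose first entry time to $\Delta$ is $n$. A supremum over the empty set is $0$.

\begin{lemma}\label{entry}
Let $t\ge0$. There is $C$ such that for all small $\delta$ and all $n\ge0$,
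$$
\sum_{|w|=n}\sup_{E_w}e^{S_n\varphi}\le(\log1/\delta)^Ce^{nP(\varphi)} .
$$
\end{lemma}

\begin{proof}
Put $\rho=(\log1/\delta)^{-3}$ and $B=(-\rho,\rho)$. Pull $B$ back along the orbit of $x\in E_w$. If the pullback of order $j\ge1$ contains $0$, its length is at least $\delta$. Then $j\le C\log(1/\delta)$ and $|c_j|<\rho$, contrary to (U3). So there is an inverse branch $\gamma_w$ on $B$ with $E_w\subset\gamma_w(\Delta)$, and $S_n\varphi\circ\gamma_w$ has bounded oscillation on the middle half of $B$. As $\gamma_w(B)$ is shorter than $I$, it can leave $I$ on one side only. Hence $\gamma_w$ maps one of the intervals $B^\pm=\pm(\rho/4,\rho/2)$ into $I$. It suffices to bound the sum $\Sigma$ over the words for which this holds with a given sign, say $+$.

The function $\varphi_M=\min(\varphi,M)$ is continuous. Take $M$ so large that $S_n\varphi_M=S_n\varphi$ on all the sets $\gamma_w(B^+)$. The sequence
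$$
a_k=\inf_{z\in I}\sum_{y\in I\cap f^{-k}(z)}e^{S_k\varphi_M(y)}
$$
is supermultiplicative. The variational principle for the subshift therefore gives $a_k\le e^{kP(\varphi_M)}\le e^{kP(\varphi)}$. By \eqref{cover}, $f^k(B^+)=I$ for some $k\le C\log(1/\rho)$. Since $\varphi$ is bounded below, $a_{n+k}\ge e^{-Ck}\Sigma$. The lemma follows.
\end{proof}

For a function $\xi$ put
$$
Z'(\xi):=2\sum_p\sup_{x\in\Delta,\ p(x)=p}e^{S_{p+1}\xi(x)},\qquad
Z''(\xi):=\sum_{n\ge0}\sum_{|w|=n}\sup_{E_w}e^{S_n\xi}.
$$

\begin{lemma}\label{kraft}
Let $\nu\in\cM$ be ergodic, $\nu(\Delta)>0$ and $\xi\in L^1(\nu)$. If $Z:=Z'(\xi)Z''(\xi)<1$, then $h_\nu(f)+\int\xi\,d\nu<0$.
\end{lemma}

\begin{proof}
Split the orbit of a typical $x\in\Delta$ into consecutive \emph{excursions}. An excursion starts at a point $y\in\Delta$, makes $p(y)+1$ steps, and then continues until the orbit is next in $\Delta$. Its \emph{type} consists of the sign of $y$, the number $p(y)$ and the word $w$ of the second part. Its \emph{weight} is the product of the corresponding suprema in $Z'$ and $Z''$. The weights of all types add up to $Z$.

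Let $n_k$ be the total length of the first $k$ excursions and $\Pi_k$ the product of their weights, so that $\Pi_k\ge e^{S_{n_k}\xi(x)}$. By Lemma~\ref{bind} their types determine the itinerary cylinder $U_k\ni x$ of length $n_k$. Summing over sequences of types, the set of $x$ with $\nu(U_k)<k^{-2}Z^{-k}\Pi_k$ has measure at most $k^{-2}$. The Borel--Cantelli lemma and the theorems of Birkhoff and Shannon--McMillan--Breiman now give
$$
h_\nu(f)+\int\xi\,d\nu\le(\log Z)\limsup_k k/n_k .
$$
The function $p$ and the first return time $R$ to $\Delta$ are integrable on $\Delta$. The length of an excursion is at most $p(y)+R(y')$, where $y'$ is its last point in $\Delta$. So for any $L$,
$$
n_k\le2Lk+S_{n_k}\bigl(1_\Delta(p1_{p>L}+R1_{R>L})\bigr)(x).
$$
If $L$ is large, the last term is eventually less than $n_k/2$. Hence $\limsup k/n_k>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{criterion}]
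Let $t<0$ and suppose (P) fails. Then there are $\nu_k\to\nu$, $\delta_k\to0$ and $\varepsilon>0$ with $\cE_\varphi(\nu_k)\to P(\varphi)$ and $\int_{|x|<\delta_k}|\log|x||\,d\nu_k\ge\varepsilon$. Truncating the logarithm gives $\limsup\chi(\nu_k)\le\chi(\nu)-(\ell-1)\varepsilon$. Thus $P(\varphi)\le\cE_\varphi(\nu)-|t|(\ell-1)\varepsilon$, which is absurd.

Let $t\ge0$ and $P(\varphi)>P_c(\varphi)$. For $\eta,\varepsilon>0$ put
$$
\xi=\varphi+\eta1_\Delta\bigl|\log|x|\bigr|-P(\varphi)-\varepsilon .
$$
By Lemma~\ref{bind} we can fix $\eta$, independently of $\varepsilon$ and $\delta$, so that the terms of $Z'(\xi)$ decay exponentially in $p$. Then $Z'(\xi)\le C\delta^{1/C}$. By Lemma~\ref{entry}, $Z''(\xi)\le(\log1/\delta)^C/(1-e^{-\varepsilon})$. Given $\varepsilon$, Lemma~\ref{kraft} therefore applies for small $\delta$ and yields
$$
\cE_\varphi(\nu)+\eta\int_\Delta\bigl|\log|x|\bigr|\,d\nu\le P(\varphi)+\varepsilon .
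$$
This is trivially true when $\nu(\Delta)=0$. By ergodic decomposition it holds for all $\nu\in\cM$, and (P) follows.

Both $P$ and $P_c$ are continuous in $(\psi,t)$, so the hypothesis of the theorem holds for $\varphi+s\varphi'$ when $s$ is small. By \eqref{dist} and \eqref{tail}, the transfer operator of $\Phi+sS_\tau\varphi'-y\tau$ depends holomorphically on $(s,y)$ near the origin. It has a simple isolated leading eigenvalue \cite[Chapter 2]{MU}. So $P_G(\Phi+sS_\tau\varphi'-y\tau)$ is real analytic, with $y$-derivative at most $-1$. By Theorems~\ref{unique} and~\ref{spr} it vanishes at $y=P(\varphi+s\varphi')-P(\varphi)$. The implicit function theorem completes the proof.
\end{proof}

\section{Ergodic Properties of the Absolutely Continuous Measure}

Estimates like the following are classical, see \cite{KN}. We derive the form we need. Variances and covariances in this section refer to $\mu$.

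\begin{proposition}\label{acip}
There is $K$ such that for all intervals $J\subset I$, all $n\ge0$, all Lipschitz $g$ and all bounded $g'$:
\begin{enumerate}
\item $\mu\ge K^{-1}\Leb$ on $I$, and $\mu(J)\le K|J|^{1/K}$;
\item $|\Cov(g,g'\circ f^n)|\le Ke^{-n/K}\Lip(g)\|g'\|_\infty$;
\item $\|f^n_*(\Leb|J)-|J|\mu\|\le Ke^{-n/K}$ in total variation.
\end{enumerate}
\end{proposition}

\begin{proof}
For $\varphi=-\log|Df|$ we have $P(\varphi)=0>P_c(\varphi)$ and $\mu_\varphi=\mu$. In particular $\Leb(W)>0$. By bounded distortion this forces $S$ to cover almost all of $V$, so $W$ has full measure in $V$. By the Gibbs property $i(\mu)$ is comparable to $\Leb|V$, and by \eqref{tail} the time $\tau$ has exponential tails.

The lower bound in (1) follows from $f^k(V)=I$. On an interval of $S$ with $\tau\le n$ we have $|Df^j|\ge C^{-n}$ for $j<\tau$, and there are at most $2^{n+1}$ such intervals. So $\mu(J)\le C^n|J|+Ce^{-n/C}$ for all $n\ge1$, which gives the upper bound.

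Young's theorems \cite{Y} give (2). They also show that the images of a probability measure on $V$ with a log-Lipschitz density converge to $\mu$ exponentially in total variation. The constants depend only on the Lipschitz constant; see also \cite{KKM}.

For (3), consider the intervals $\gamma(V)$, where $\gamma$ is an inverse branch on $\hV$ of order between $k$ and $2k$. They are nested or disjoint and have length at most $C\lambda^{-k}$. They contain $x_0$ whenever the orbit of $\hat x$ visits $\Lambda$ between the times $k$ and $2k$. Hence they cover $I$ up to $\mu$-measure, and so Lebesgue measure, $Ce^{-k/C}$. The maximal ones contained in $J$ thus exhaust $J$ up to measure $Ce^{-k/C}$. Lebesgue measure on each of them is pushed to a measure on $V$ with a uniformly log-Lipschitz density. Take $k=\lfloor n/3\rfloor$.
\end{proof}

Put $\Cov_n(g)=\Cov(g,g\circ f^n)$ and
$$
\sigma^2(g):=\lim_n\frac1n\Var(S_ng)=\Cov_0(g)+2\sum_{n\ge1}\Cov_n(g).
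$$
This makes sense for every potential $g$. Indeed, by (1) one can approximate $g$ in $L^2(\mu)$ within $CL^{-1/C}$ by a function with Lipschitz constant $L$ and supremum $O(\log L)$, so $\Cov_n(g)$ decays exponentially. Note that $\sigma$ is a seminorm.

In the next display and in Lemma~\ref{hats} the constants depend only on $K$. Suppose $\|g\|_\infty\le1$, $\Lip(g)\le L$ and $\mu(|g|)\le v$, where $L\ge2$ and $v\ge1/L$. Then $|\Cov_n(g)|\le\min(2v,KLe^{-n/K})$. Hence for all $n$
\begin{equation}\label{var}
\Var(S_ng)\le Cnv\log L,\qquad |\Var(S_ng)-n\sigma^2(g)|\le C\log^2L .
\end{equation}
For an interval $J$ let $g_J$ be the symmetric tent function of height $1$ supported on $J$.

\begin{lemma}\label{hats}
For large $j$, the dyadic intervals $J\subset I$ of length $2^{-j}$ satisfy
$$
C^{-1}|J|\le\sigma^2(g_J)\le C|J|^{1/(2K)},\qquad \sum_{|J|=2^{-j}}\sigma^2(g_J)\le C .
$$
\end{lemma}

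\begin{proof}
The upper bound follows from \eqref{var}. The covariances with $n>3Kj$ contribute $O(|J|^2)$ to $\sigma^2(g_J)$. Each of the others is at least $-\mu(g_J)^2\ge-\mu(J)\mu(g_J^2)$. As $j\mu(J)\to0$, we get $\sigma^2(g_J)\ge\frac12\mu(g_J^2)-C|J|^2\ge|J|/C$.

Next, $\sum_J\Cov_n(g_J)\le\mu\{|f^n(x)-x|\le\rho\}$ for every $\rho\ge2^{-j}$. Using a Lipschitz partition of unity at scale $\rho$ and Proposition~\ref{acip}, we bound this by $C\rho^{1/K}+C\rho^{-2}e^{-n/K}$. With $\rho=\max(2^{-j},e^{-n/(3K)})$ the sum over $n\le3Kj$ is bounded.
\end{proof}

\begin{lemma}\label{nondeg}
Assume the critical orbit is dense in $I$, and let $g=\psi-t\log|Df|$ be a potential with $t\ne0$. Then $S_ng$ is not bounded uniformly over all $n$ and all good intervals of order $n$. Moreover $\sigma(g)>0$.
\end{lemma}

\begin{proof}
Suppose $L$ is such a bound. Choose a preimage $y\in V$ of $0$ and a later time $k$ with $f^k(y)\in V$. Then $|S_kg(x)|\to\infty$ as $x\to y$. So there is an open interval $U\subset V$, mapped diffeomorphically into $V$ by $f^k$, on which $|S_kg|>2L$. By \eqref{dense} there is an inverse branch $\gamma:\hV\to f^k(U)$. Both $\gamma$ and $(f^k|U)^{-1}\circ\gamma$ are good, and their Birkhoff sums differ by more than $2L$. This is a contradiction.

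Now suppose $\sigma(g)=0$, and subtract a constant so that $\mu(g)=0$. Then $S_ng$ is bounded in $L^2(\mu)$, so $g=u\circ f-u$ with $u\in L^2(\mu)$. Take $L$ such that $E=\{x\in V:|u(x)|\le L\}$ has positive measure. Since cylinders generate, there are good branches $\gamma_i$ for which the density of $E$ in $\gamma_i(V)$ tends to $1$. Hence $\Leb(V\setminus\gamma_i^{-1}E)\to0$. By \eqref{dist}, the essential oscillation of $u$ on $V\cap\gamma_i^{-1}E$ is at most $2L+C$. So $u$ is essentially bounded on $V$. Then $S_ng=u\circ f^n-u$ is uniformly bounded on good intervals, which we have excluded.
\end{proof}

\section{The Critical Orbit in Transverse Families}

Let $f_a(x)=\Theta_a(|\theta_a(x)|^\ell)$, $a\in[0,1]$, be unimodal maps, with $\theta$ and $\Theta$ of class $C^3$ in both variables. Then $\partial_af_a$ and the function $\zeta$ in \eqref{zeta} are Lipschitz in $(a,x)$. By the chain rule,
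\begin{equation}\label{chain}
\partial_ac_n(a)=Df_a^{n-1}(c_1)\sum_{j=0}^{n-1}\frac{(\partial_af_a)(c_j)}{Df_a^j(c_1)} .
\end{equation}
The family is \emph{transverse} at a Collet--Eckmann parameter $a$ if the sum in \eqref{chain} has a nonzero limit, see \cite{T1,GS}. Let $\mathcal A$ be the set of parameters at which (U1) and (U2) hold and the family is transverse.

Condition (U3) holds for almost every $a\in\mathcal A$. Indeed, by the Main Theorem of Gao and Shen \cite{GS}, every point of $\mathcal A\cap(0,1)$ is a density point of the set of parameters with $\inf_nn^2|c_n|>0$. (Conjugation by an extension of $\Theta_a$ puts the family in their form.) Further, if solutions of $c_{n+k}=c_n$ accumulate at $a$, then $\partial_ac_{n+jk}(a)$ does not depend on $j$. By \eqref{chain} this is impossible for $a\in\mathcal A$. So only countably many parameters in $\mathcal A$ are preperiodic.

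Write $\mu_a$ and $\sigma_a$ for the objects of Section 5, and put
$$
G_p(g):=\sum_{n=1}^pg(c_n(a))-p\mu_a(g),\qquad L_k(x):=\log\max(|x|,2^{-k})
$$
for $0\le k\le\infty$. Let $H^s$ be the Sobolev space of $4$-periodic functions.

\begin{theorem}\label{stat}
For almost every $a\in\mathcal A$ the following holds for all $1/2<s<1$.
\begin{enumerate}
\item There is $C$ such that for all $p\ge3$, $\psi\in H^s$ and $0\le k\le\infty$,
$$
|G_p(\psi)|\le C\|\psi\|_{H^s}\sqrt{p\log\log p},\qquad |G_p(L_k)|\le C\sqrt{p\log\log p}.
$$
\item For every $g=\psi-t\log|Df_a|$ with $\psi\in H^s$ and $t\in\mathbb R$,
$$
\limsup_{p\to\infty}\frac{G_p(g)}{\sqrt{2p\log\log p}}\ge\sigma_a(g).
$$
\item There are functions $u\in C^{1/2}$ with $\|u\|_\infty$ arbitrarily small such that $G_p(u)\ge\sqrt p\,(\log p)^{1/4}$ for all large $p$.
\end{enumerate}
\end{theorem}

Fix an integer $K$. Let $\Omega$ be the set of $a\in\mathcal A$ satisfying (U3) for which Proposition~\ref{acip} holds with this $K$, the limit of the sum in \eqref{chain} has modulus at least $1/K$, and
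\begin{gather*}
D_n\ge K^{-1}e^{n/K},\qquad |c_n|\ge K^{-1}n^{-2},\qquad \max_{j\le n}D_j\le Kn^KD_n\quad(n\ge1),\\
\dist(c_n,\partial I)\ge K^{-1}n^{-K}\quad(n\ge3).
\end{gather*}
The last inequality follows from (U3) for large $K$, since an orbit in $I$ approaches $c_1$ or $c_2$ only one or two steps after approaching $0$. So these sets exhaust $\mathcal A$ up to measure zero, and it suffices to treat one of them. We do not need $\Omega$ to be measurable. Below, $\PP$ and $\EE$ refer to Lebesgue measure on $[0,1]$. Constants are uniform over $\Omega$, except in statements about almost every $a$.

\subsection*{Martingale approximation}
Put $\varepsilon_n=\exp(-n^{1/100})$. Let $\mathcal P_n$ be the partition of $[0,1]$ into the maximal dyadic intervals $\omega$ such that $|c_k(\omega)|\le\varepsilon_n$ for all $k\le n$. These partitions are finite and $\mathcal P_{n+1}$ refines $\mathcal P_n$.

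\begin{lemma}\label{transfer}
Let $n$ be large, $\omega\in\mathcal P_n$ and $a\in\omega\cap\Omega$. Let $k\ge n^{1/50}$ and $k+m\le\sqrt n$. Let $H:[-1,1]^m\to[-1,1]$ have Lipschitz constant at most $1/\varepsilon_n$. Then the average of $H(c_{n+k},\dots,c_{n+k+m-1})$ over $\omega$ differs from $\int H(x,\dots,f_a^{m-1}(x))\,d\mu_a$ by at most $\varepsilon_n^{1/2}$.
\end{lemma}

\begin{proof}
Write $\varepsilon=\varepsilon_n$, $D_j=D_j(a)$ and $d=\varepsilon^{2/3}/D_{n-1}$, and consider $|a'-a|\le d$. Let $i\le n$, and suppose that the ratios $Df^j_{a'}(c_1(a'))/Df^j_a(c_1(a))$ lie in $[\frac12,2]$ for $j<i$. By \eqref{chain},
\begin{equation}\label{speed}
|\partial_ac_j(a')|\le CD_{j-1}\le n^CD_{n-1}\qquad(1\le j\le i).
\end{equation}
So $|c_j(a')-c_j(a)|\le n^C\varepsilon^{2/3}$. By \eqref{zeta} and the recurrence bound, the ratio for $j=i$ is then $1+O(\varepsilon^{3/5})$. By induction this holds for all $i\le n$. Using \eqref{chain} again,
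$$
\partial_ac_n(a')=\partial_ac_n(a)\bigl(1+O(\varepsilon^{3/5})\bigr),\qquad|\partial_ac_n(a)|\asymp D_{n-1}.
$$
As $|c_n(\omega)|\le\varepsilon$, it follows that $|\omega|\le C\varepsilon/D_{n-1}$. This is less than both $d/2$ and $e^{-n/C}$. The dyadic parent of $\omega$ violates the definition of $\mathcal P_n$, so \eqref{speed} gives $D_{n-1}|\omega|\ge n^{-C}\varepsilon$.

Thus $J=c_n(\omega)$ has length between $\varepsilon^2$ and $\varepsilon$ and lies in the core of $f_a$. The distribution of $c_n$ on $\omega$ is within $O(\varepsilon^{3/5})$ of the uniform distribution on $J$ in total variation. For $a'\in\omega$ and $j\le\sqrt n$ we have $|c_{n+j}(a')-f_a^j(c_n(a'))|\le C^j|\omega|\le\varepsilon^2$. Now apply Proposition~\ref{acip}(3), noting that $Ke^{-k/K}/|J|\le\varepsilon$.
\end{proof}

Put $N_r=\lfloor r^{10/9}\rfloor$ and $b_r=N_r-N_{r-1}\asymp N_r^{1/10}$. Let $\cF_r$ be the algebra generated by $\mathcal P_{N_r}$, and let $\Gamma_r$ be the union of its atoms that meet $\Omega$. The sets $\Gamma_r$ decrease. Call a function $g$ on $[-1,1]$ \emph{$r$-tame} if $\|g\|_\infty\le1$ and $\Lip(g)\le\exp(N_r^{1/200})$.

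\begin{lemma}\label{mart}
There are $\cF_r$-measurable functions $Y_r(g)$, linear in $g$ and vanishing off $\Gamma_{r-1}$, with the following properties.
\begin{enumerate}
\item $\EE[Y_r(g)|\cF_{r-1}]=0$ and $|Y_r(g)|\le Cb_r\|g\|_\infty$.
\item If $g$ is $r$-tame, then at every $a\in\Omega$
$$
\EE[Y_r(g)^2|\cF_{r-1}]=b_r\bigl(\sigma_a^2(g)+O(N_r^{-1/40})\bigr).
$$
\item Put $M_r(g)=\sum_{q\le r}Y_q(g)$. For almost every $a\in\Omega$ there is $C$ such that $|G_p(g)-M_r(g)|\le Cp^{1/10}$ whenever $N_r\le p<N_{r+1}$, $\|g\|_\infty\le1$ and $\Lip(g)\le\exp(\log^2p)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $B_r=\sum_{N_{r-1}<n\le N_r}g(c_n)$. In each atom of $\cF_r$ contained in $\Gamma_r$ choose a parameter of $\Omega$, and let $\mu^{(r)}$ denote its absolutely continuous measure. Define
\begin{gather*}
R_r=1_{\Gamma_r}\bigl(\EE[B_{r+1}|\cF_r]-b_{r+1}\mu^{(r)}(g)\bigr),\qquad U_r=\EE[B_r|\cF_r]+R_r,\\
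Y_r(g)=1_{\Gamma_{r-1}}\bigl(U_r-\EE[U_r|\cF_{r-1}]\bigr).
\end{gather*}
Then (1) is clear. Let $g$ be $r$-tame. By the definition of $\mathcal P_n$, $\EE[B_r|\cF_r]=B_r+O(N_r^{-3})$ everywhere. By Lemma~\ref{transfer}, $R_r=O(N_r^{1/50})$ everywhere, and at each $a\in\Omega$
\begin{equation}\label{twostep}
\EE[B_{r+1}|\cF_{r-1}]=b_{r+1}\mu_a(g)+O(N_r^{-3}).
\end{equation}
In particular $\mu_a(g)$ varies by $O(N_r^{-3})$ as $a$ ranges over the points of $\Omega$ in one atom of $\cF_{r-1}$.

Discard the first $\lceil N_r^{1/50}\rceil$ terms of $B_r$, and apply Lemma~\ref{transfer} to the rest and to its square. The conditional standard deviation of $Y_r(g)$ is then $\Var_{\mu_a}(S_{b_r}g)^{1/2}+O(N_r^{1/50})$. Now (2) follows from \eqref{var} with $v=1$ and $\log L=N_r^{1/200}$.

Put $\pi_r=\PP(\Gamma_{r-1}\setminus\Gamma_r|\cF_{r-1})$. By \eqref{twostep}, $\EE[R_r|\cF_{r-1}]=O(N_r^{-2}+b_r\pi_r)$ on $\Omega$. Hence, at each $a\in\Omega$ and for every $r$-tame $g$,
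$$
Y_r(g)=B_r-b_r\mu_a(g)+R_r-R_{r-1}+O(N_r^{-2}+b_r\pi_r).
$$
Since $\EE\sum\pi_r\le1$, the series $\sum\pi_r$ converges almost everywhere. A function as in (3) is $q$-tame once $N_q\ge(\log p)^{400}$. Summing the last display over these $q$, and estimating the earlier terms trivially, we obtain (3).
\end{proof}

Parts (1) and (2) also apply when $g$ is chosen separately on each atom of $\cF_{r-1}$. We shall use Freedman's inequality \cite{Fr}: a martingale starting at $0$, with increments bounded by $b$ and sum of conditional variances at most $\Sigma$, exceeds $\sqrt{2\Sigma x}+bx$ in modulus at some time with probability at most $2e^{-x}$.

Let $p$ be large, let $g$ be as in Lemma~\ref{mart}(3), and suppose $\sigma_a^2(g)\le v$ on $\Omega$. The conditional variances of the $Y_r(g)$ with $N_r\le p$ add up to at most $vp+Cp^{39/40}$. Therefore
\begin{equation}\label{freed}
\PP\Bigl(\max_{N_r\le p}|M_r(g)|\ge\sqrt{2vpx}+p^{0.49}\Bigr)\le2e^{-x}\qquad(1\le x\le\log^3p).
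\end{equation}

\begin{proof}[Proof of Theorem~\ref{stat}(1) and (2)]
Let $e_k$, $k\ge1$, be the sines and cosines of period $4$ in their natural order, and let $l_k=L_k-L_{k-1}$. By \eqref{var}, for $a\in\Omega$ and all $n$,
\begin{equation}\label{basis}
\Var_{\mu_a}(S_ne_k)\le Cn\log(k+1),\qquad\Var_{\mu_a}(S_nl_k)\le Cnk2^{-k/K}.
\end{equation}
Apply \eqref{freed} with $p=2^i$ and $x=2\log(ik)$, then the Borel--Cantelli lemma and Lemma~\ref{mart}(3). For almost every $a\in\Omega$ and all large $p$ we get
\begin{align*}
|G_p(e_k)|&\le C\log(k+1)\sqrt{p\log\log p}&&(k\le p^{(\log p)/2}),\\
|G_p(l_k)|&\le Ck2^{-k/(2K)}\sqrt{p\log\log p}+Cp^{0.49}&&(k\le\log^2p).
\end{align*}
For larger $k$ we use $|G_p(e_k)|\le2p$, and the Cauchy--Schwarz inequality gives the first bound in (1). For $k>\log^2p$ the function $l_k$ vanishes at $c_1,\dots,c_p$, so $|G_p(l_k)|\le Cp2^{-k/K}$. Thus, as $p\to\infty$,
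\begin{equation}\label{logtail}
\sum_{k>k_0}|G_p(l_k)|\le\bigl(C2^{-k_0/(3K)}+o(1)\bigr)\sqrt{p\log\log p}.
\end{equation}
The case $k_0=0$ completes the proof of (1).

Let $g$ be one of the countably many finite rational combinations of the $e_k$ and $l_k$. At $a\in\Omega$ the sum $\Sigma_r$ of the conditional variances of $M_r(g)$ satisfies $\Sigma_r/N_r\to\sigma_a^2(g)$. Stout's law of the iterated logarithm \cite{St} implies that a martingale with increments $O(N_r^{1/10})$ and with $\Sigma_r\ge\varepsilon N_r-1/\varepsilon$ for all $r$ satisfies $\limsup M_r/\sqrt{2\Sigma_r\log\log\Sigma_r}=1$ almost surely. To apply it, replace the increments by independent random signs times $\sqrt{b_r}$ from the first time this lower bound fails, and let $\varepsilon\to0$. This proves (2) for $g$ where $\sigma_a(g)>0$. Where $\sigma_a(g)=0$, Freedman's inequality for the martingale stopped just before $\Sigma_r$ first exceeds $\varepsilon N_r+1/\varepsilon$ shows that the limit in (2) is $0$ almost surely.

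A general $g$ in (2) equals $(\psi-t\zeta)-t(\ell-1)\sum_kl_k$, and $\psi-t\zeta$ extends from $[-1,1]$ to an element of $H^s$. By (1), \eqref{basis} and \eqref{logtail}, it is approximated by the combinations above both in the seminorm $\sigma_a$ and in the seminorm $\limsup_p|G_p(\cdot)|/\sqrt{p\log\log p}$. So (2) holds for $g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{stat}(3)]
We build $u$ from tent functions whose coefficients follow the fluctuations of the critical orbit. Let $T$ run over the large powers of $2$. Let $\mathcal J_T$ be the set of dyadic intervals $J\subset[0,2^{-K}]$ with $2^{-2T}<|J|\le2^{-T}$. They lie in the core for every $a\in\Omega$, and $\sum_{J\in\mathcal J_T}|J|=2^{-K}T$. Put
$$
\eta_q=T^{-2/3}N_q^{-1/2}\ \text{ if }2^{100T}\le N_q\le2^{400T},\qquad\eta_q=0\ \text{ otherwise.}
$$
Note that $\sum_q\eta_q^2b_q\le CT^{-1/3}$. If $\eta_q\ne0$, then $N_q^{-1/40}\le2^{-5T/2}$, and functions bounded by $1$ with Lipschitz constant at most $2^{3T}$ are $q$-tame.

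For $J\in\mathcal J_T$ define a martingale by $Z_J(0)=0$ and
$$
Z_J(q)=Z_J(q-1)+1_{J,q}\,\eta_q|J|^{-1/2}Y_q(g_J),
$$
where $1_{J,q}$ is the indicator of $\{|Z_J(q-1)|<1\}$. Its increments are at most $1$, so $|Z_J(q)|\le2$. Put
$$
u_{T,q}=\sum_{J\in\mathcal J_T}|J|^{1/2}Z_J(q)g_J,\qquad u_T=u_{T,\infty}.
$$
The terms with $|J|=2^{-j}$ add up to a function bounded by $2\cdot2^{-j/2}$ with Lipschitz constant at most $4\cdot2^{j/2}$. Each $j$ belongs to one $T$ only. So $u=\sum_{T\ge T_0}u_T$ is in $C^{1/2}$ and $\|u\|_\infty\le C2^{-T_0/2}$. Also $\|u_{T,q}\|_\infty\le C2^{-T/2}$ and $\Lip(u_{T,q})\le C2^T$.

Expanding the products $Z_J(\infty)M_r(g_J)$, we get $M_r(u_T)=X_r+X_r'+X_r''$, where
\begin{gather*}
X_r=\sum_{q\le r}\eta_q\sum_J1_{J,q}Y_q(g_J)^2\ge0,\qquad X_r'=\sum_{q\le r}Y_q(u_{T,q-1}),\\
X_r''=\sum_{q}\eta_qY_q(w_{r,q}),\qquad w_{r,q}=\sum_J1_{J,q}M_{\min(r,q-1)}(g_J)\,g_J .
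\end{gather*}
Put $\kappa=1/(1000K)$. We claim that for almost every $a\in\Omega$ and all large $T$,
\begin{align}
X_r&\ge C^{-1}T^{1/3}\sqrt{N_r}&&\text{if }2^{100T+1}\le N_r\le2^{400T},\label{gain}\\
|X_r'|+|X_r''|&\le C2^{-\kappa T}\sqrt{N_r\log\log N_r}&&\text{if }N_r\ge2^{T/2}.\label{noise}
\end{align}

\emph{The term $X_r$.} By Lemmas~\ref{hats} and~\ref{mart}(2), $\sum_J\EE Y_q(g_J)^2\le CTb_q$ when $\eta_q\ne0$. Hence $\EE\sum_J|J|Z_J(\infty)^2\le CT^{2/3}$. So, except with probability $CT^{-1/3}$, the intervals with $|Z_J(\infty)|<1$ have total length at least $2^{-K-1}T$. For these intervals $1_{J,q}=1$ for all $q$. The exceptional probabilities are summable over powers of $2$.

For $r$ as in \eqref{gain} consider $\sum Y_q(g_J)^2$, taken over $N_r/2<N_q\le N_r$. By the same lemmas, the sum of the conditional expectations of its terms is at least $N_r|J|/C$ on $\Omega$. There are $O(N_r^{9/10})$ terms, each $O(N_r^{1/5})$. By Azuma's inequality the two sums differ by more than $N_r^{0.7}$ with probability at most $2\exp(-N_r^{0.1}/C)$. This is summable over $J$, $r$ and $T$, and $N_r^{0.7}=o(N_r|J|)$. Since $\eta_q\ge T^{-2/3}N_r^{-1/2}$ for these $q$, we obtain \eqref{gain}.

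\emph{The term $X_r'$.} This is a martingale that vanishes while $N_r<2^{100T}$. By \eqref{var}, $\sigma_a^2(u_{T,q})\le CT2^{-T}$. So for $N_r\le2^i$ its conditional variances add up to at most $CT2^{-T}2^i$, and its increments are at most $C2^{-T/2}2^{i/10}$. Apply Freedman's inequality with $x=3\log i$. As $\sum_T\sum_{i\ge100T}i^{-3}<\infty$, the bound \eqref{noise} for $X_r'$ follows.

\emph{The term $X_r''$.} It does not change after the last $r$ with $N_r\le2^{400T}$, so let $2^{T/2}\le N_r\le2^{400T}$. Put $y=2^{-2\kappa T}\sqrt{N_r}$. By Lemma~\ref{hats} and \eqref{freed} with $x=T^2$, for each $J$ we have $\max_{q\le r}|M_q(g_J)|\le y$ except with probability $2e^{-T^2}$.

Replace $w_{r,q}$ by $0$ whenever one of its coefficients exceeds $y$ in modulus. The modified function is $\cF_{q-1}$-measurable, is bounded by $Ty$, and has Lipschitz constant at most $2^{2T+1}y$. The modified sum is a martingale in $q$ with increments at most $y$ and total conditional variance at most $CT^4y^2$. So it is at most $CT^3y\le2^{-\kappa T}\sqrt{N_r}$ in modulus, except with probability $2e^{-T^2}$. There are at most $2^{402T}$ pairs $(J,r)$, so the Borel--Cantelli lemma completes the proof of \eqref{noise}.

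Now fix a typical $a\in\Omega$ and a large $T_0$. Let $T\ge T_0$, and let $p$ be large with $N_r\le p<N_{r+1}$. If $N_r\ge2^{T/2}$, then Lemma~\ref{mart}(3), applied to $2^{T/2}u_T/C$, and \eqref{noise} give
$$
G_p(u_T)\ge X_r-C2^{-\kappa T}\sqrt{p\log\log p}.
$$
If $N_r<2^{T/2}$ the same holds, because $X_r=0$ and $|G_p(u_T)|\le Cp2^{-T/2}\le C2^{-T/4}\sqrt p$. For each large $p$, estimate \eqref{gain} applies to some $T\asymp\log p$. Summing over $T\ge T_0$, we conclude that
$$
G_p(u)\ge C^{-1}\sqrt p\,(\log p)^{1/3}-C\sqrt{p\log\log p}.\qedhere
$$
\end{proof}

\section{Equilibrium Measures For Typical Unimodal Maps}

We keep the family $f_a$ and the set $\mathcal A$ of Section 6. For the quadratic family, where $\ell/(\ell-1)=2$, the set $\mathcal A$ has positive measure and contains almost every non-renormalizable parameter without an attracting cycle \cite{BC,AM1,T2}. In a general family, every point of $\mathcal A\cap(0,1)$, such as a mixing Misiurewicz parameter at which the family is transverse, is a density point of transverse Collet--Eckmann parameters \cite{GS}.

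\begin{theorem}\label{main}
For Lebesgue almost every $a\in\mathcal A$ the map $f=f_a$ has the following properties, for all $0<\alpha\le1$ and $t\in\mathbb R$.
\begin{enumerate}
\item Suppose $\alpha>1/2$ or $t\le\ell/(\ell-1)$. Then for every $\psi\in C^\alpha(I)$ the potential $\varphi=\psi-t\log|Df|$ has a unique equilibrium measure in $\cM$. This measure has exponential decay of correlations and satisfies the Central Limit Theorem for H\"older observables. The function $s\mapsto P(\varphi+s\varphi')$ is real analytic near $0$ for every potential $\varphi'$.
\item Suppose $\alpha\le1/2$ and $t>\ell/(\ell-1)$. Then there is $\psi\in C^\alpha(I)$ such that $\psi-t\log|Df|$ has no equilibrium measure.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $a$ satisfy (U3) and Theorem~\ref{stat}, and put $\chi=\chi(\mu)$. By part (1) of that theorem, $G_p(g)=o(p)$ for every continuous $g$ and for $g=\log|Df|$. So the critical orbit is dense in $I$, and for every potential
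$$
P_c(\varphi)=\mu(\varphi^c)=\mu(\psi)-t\chi/\ell,\qquad S_p\varphi^c(c_1)-pP_c(\varphi)=G_p(\varphi^c).
$$
Since $h_\mu(f)=\chi$, we have
$$
P_c(\varphi)-\cE_\varphi(\mu)=\beta:=\Bigl(t\,\frac{\ell-1}{\ell}-1\Bigr)\chi .
$$

(1) By Theorems~\ref{spr} and~\ref{criterion} it suffices to show $P(\varphi)>P_c(\varphi)$ when $t\ge0$. For $t<\ell/(\ell-1)$ this holds because $\beta<0$.

Let $t=\ell/(\ell-1)$ and suppose $P(\varphi)=P_c(\varphi)$. Then $\mu$ is an equilibrium measure for both $\varphi$ and $-\log|Df|$. By Theorem~\ref{unique}, $i(\mu)$ is the Gibbs measure of both induced potentials, each of zero pressure. So the Birkhoff sums of $\psi-P(\varphi)-(t-1)\log|Df|$ are uniformly bounded on good intervals. This contradicts Lemma~\ref{nondeg}.

Finally let $\alpha>1/2$ and $t>0$. Then $\psi$ extends to an element of $H^s$ for $1/2<s<\alpha$. By Lemma~\ref{nondeg}, $\sigma(\varphi^c)>0$. By Theorem~\ref{stat}(2), $\limsup_pG_p(\varphi^c)/\log p=+\infty$, and Lemma~\ref{lower} applies.

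(2) Now $\beta>0$. Take $u$ from Theorem~\ref{stat}(3) with $\|u\|_\infty<\beta/4$. For large $k$ put $\delta=2^{-k}$ and
$$
\psi=(t-1)\bigl((\ell-1)L_k+\zeta\bigr)-u\in C^{1/2}(I)\subset C^\alpha(I).
$$
Outside $\Delta=(-\delta,\delta)$ we have $\varphi=-\log|Df|-u$. Since $L_k\ge\log|x|$, we also have $P_c(\varphi)\ge3\beta/4$. Put $\xi=\varphi-P_c(\varphi)$. In what follows the constants do not depend on $k$.

Outside $\Delta$ we have $\xi\le-\log|Df|-\beta/2$. Hence $h_\nu(f)+\int\xi\,d\nu\le-\beta/2$ whenever $\nu(\Delta)=0$. Lemma~\ref{entry}, applied to $-\log|Df|$, gives $Z''(\xi)\le k^C$.

Let $x\in\Delta$ and $p=p(x)$, so that $p\ge k/C$. We have $\psi(x)\le C$, and $L_k$ is a $1$-Lipschitz function of $\log|x|$. So Lemma~\ref{bind} gives $S_{p+1}\xi(x)\le G_p(\varphi^c)+C\log p$. By Theorem~\ref{stat},
$$
G_p(\varphi^c)\le C\sqrt{p\log\log p}-\sqrt p\,(\log p)^{1/4}\le-\sqrt p
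$$
for large $p$. Therefore
$$
Z'(\xi)Z''(\xi)\le k^C\sum_{p\ge k/C}p^Ce^{-\sqrt p}<1
$$
if $k$ is large. By Lemma~\ref{kraft} and ergodic decomposition, $\cE_\varphi(\nu)<P_c(\varphi)$ for every $\nu\in\cM$. But $P(\varphi)\ge P_c(\varphi)$ by Lemma~\ref{lower}. So the supremum defining $P(\varphi)$ is not attained.
\end{proof}

{\bf Remark 1.} Fix a typical parameter and any H\"older $\psi$. The difference $P-P_c$ is convex and nonnegative in $t\ge0$, and it is positive on $[0,\ell/(\ell-1)]$. It is also positive for large $t$, because the proof of Lemma~\ref{lower}, applied to $-\log|Df|$, yields a periodic orbit with exponent less than $\chi/\ell$. So the conclusions of Theorem~\ref{main}(1) hold for all $t$ outside a compact interval, which may be empty. For the function $\psi$ built in part (2), the strict inequalities used there persist when $t$ is changed slightly, by dominated convergence. In that case the interval is nondegenerate, and the pressure fails to be analytic in $t$ exactly at its two endpoints.

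{\bf Remark 2.} One cannot replace ``almost every'' by ``every'', even for $\psi=0$, see \cite{CR2}. Nor can one drop the restriction to a transitive core, since renormalization produces phase transitions of a different kind \cite{D1}. For renormalizable Collet--Eckmann maps with only hyperbolic repelling cycles, the theorem should be applied to the deepest renormalization, which locally in the parameter forms a family of the type considered here.

\end{document}
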